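\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pts}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Distinct Distances in $\R^3$ Between Two Curves:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $m$ points on one algebraic curve in $\R^3$ and $n$ points on another. For conics, and for curves in perpendicular planes, Aldape, Liu, Pylypovych, Sheffer, and Vo listed the pairs of curves on which the two sets can span $O(m+n)$ distances. They showed that all other such pairs force $\Omega(\min\{m^{2/3}n^{2/3},m^2,n^2\})$ distances. Their proof combines the Elekes--Szab\'o theorem with a long computer-assisted case analysis.

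We give a short proof of both results that needs neither ingredient. It uses a planar incidence bound, linear algebra, and a linear differential equation. The proof never distinguishes between types of conics, and it classifies all pairs of algebraic curves in $\R^3$.
\end{abstract}

\section{Introduction}

In 1946, Erd\H os \cite{Erdos} asked how few distances can occur among $n$ points in the plane. A grid gives $O(n/\sqrt{\log n})$, and Guth and Katz \cite{GK} proved the lower bound $\Omega(n/\log n)$. In the bipartite version of the question, one counts the distances from a set $\pts_1$ to a set $\pts_2$. We write $D(\pts_1,\pts_2)$ for their number, and consider sets that lie on two curves.\footnote{A \emph{curve} is an irreducible one-dimensional real variety of constant complexity; see Section \ref{sec:prelim}. Hidden constants depend only on the complexities of the curves.}

We use the terminology of \cite{ALPSV}. A \emph{configuration} is a pair of curves $(C_1,C_2)$. It \emph{spans many distances} if
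\begin{equation}\label{eq:many}
D(\pts_1,\pts_2)=\Omega\left(\min\{m^{2/3}n^{2/3},m^2,n^2\}\right)
\end{equation}
whenever $\pts_1\subset C_1$ has $m$ points and $\pts_2\subset C_2$ has $n$ points. It \emph{spans few distances} if, for all $m$ and $n$, some such sets have $D(\pts_1,\pts_2)=O(m+n)$.

Pach and de Zeeuw \cite{PdZ} showed that in $\R^2$ only parallel lines, orthogonal lines, and concentric circles fail to span many distances. Mathialagan and Sheffer \cite{MS} settled the case of two circles in $\R^3$. Aldape, Liu, Pylypovych, Sheffer, and Vo \cite{ALPSV} then handled all conics, and found new exceptions.

We describe the exceptions up to a rigid motion and the order of the curves. Two circles are \emph{aligned} if they have the same axis of rotation. In the other exceptions, $C_1$ lies in the plane $z=0$ and $C_2$ lies in the plane $y=0$. They are given by one of the following pairs of equations:
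\begin{align}
y^2&=\kappa x+a, & z^2&=-\kappa x+b; \label{eq:par}\\
\mu x^2+y^2&=a, & \tfrac{\mu}{\mu-1}x^2+z^2&=b; \label{eq:match}\\
(x-B)^2+y^2&=a+A\ln|x|, & x^2+z^2&=b+A\ln|x-B|. \label{eq:log}
\end{align}
The pair \eqref{eq:par} with $\kappa\ne0$ defines \emph{CPO parabolas} (congruent and perpendicularly opposite). The pair \eqref{eq:match} with $\mu,a>0$, $\mu\neq1$, and $b\ne0$ defines \emph{matching curves}. The pair \eqref{eq:log} defines \emph{matching log-circles}. When $A=0$ we omit the logarithms and obtain \emph{perpendicular circles}. The main results of \cite{ALPSV} are as follows.

\begin{theorem}[{\cite[Theorem 1.3]{ALPSV}}]\label{th:conics}
Two non-degenerate conics in $\R^3$ span few distances if they are aligned circles, perpendicular circles, CPO parabolas, or matching curves. Otherwise, they span many distances.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{ALPSV}}]\label{th:perp}
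Two curves in perpendicular planes span few distances if they are a line and a curve in a plane orthogonal to it, parallel (possibly equal) lines, a line and an ellipse on a circular cylinder around it, perpendicular circles, CPO parabolas, or matching curves. Otherwise, they span many distances.
\end{theorem}

\parag{Our result.} We obtain both theorems from a single statement about arbitrary curves.

\begin{theorem}\label{th:main}
Let $C_1$ and $C_2$ be curves in $\R^3$.\\[2mm]
(a) The configuration $(C_1,C_2)$ spans few distances if it consists of
\begin{enumerate}[noitemsep,topsep=1pt,label=(\roman*)]
\item a line and a curve in a plane orthogonal to that line,
\item a line and a curve whose points all have the same distance from that line, or
\item aligned circles, perpendicular circles, CPO parabolas, or matching curves.
\end{enumerate}
\vspace{1mm}
(b) Every other configuration spans many distances.
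\end{theorem}

Finding this classification is posed as an open problem in \cite{ALPSV}. That paper also asks whether planar curves that span few distances must lie in parallel or perpendicular planes. The list shows that they do, since a line lies in a plane perpendicular to any given plane.

The closest general result that we know is by Baer-Erenfeld and Raz \cite{BER}. They prove the bound $\Omega(n^{3/2})$ for $m=n$, when neither curve lies in a hyperplane or in a quadric. This hypothesis excludes every curve in Theorems \ref{th:conics} and \ref{th:perp}.

\parag{Our technique.} The proof in \cite{ALPSV} applies the Elekes--Szab\'o theorem of Raz, Sharir, and de Zeeuw \cite{RSdZ}, and arrives at a differential identity for the squared distance. It then substitutes rational parameterizations of the conics and compares coefficients with Mathematica. Two ellipses alone lead to about thirty cases.

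Our proof has two steps. The \emph{direction space} of $C_i$, denoted $V_i$, is the span of the differences of points of $C_i$. We say that $(C_1,C_2)$ has a \emph{special form} if there are an open interval $I\ni 0$, analytic maps $p:I\to C_1$ and $q:I\to C_2$ with nowhere vanishing derivatives, and an analytic $h:\R\to\R$, such that
\begin{equation}\label{eq:special}
|p(s)-q(t)|^2=h(s+t)\qquad\text{for all } s,t\in I.
\end{equation}

\begin{lemma}\label{le:dichotomy}
If $V_1$ and $V_2$ are not orthogonal, then $(C_1,C_2)$ spans many distances or has a special form.
\end{lemma}

To prove the lemma, we write the squared distance as a dot product. The only obstacle to applying an incidence bound is then a one-parameter group of matrices, and the orbits of this group give \eqref{eq:special}. This step follows the counting scheme of Sharir, Sheffer, and Solymosi \cite{SSS} and its use of symmetries in \cite{PdZ}. In particular, Lemma \ref{le:dot} below is a higher-dimensional version of an argument of Valculescu and de Zeeuw \cite{VdZ} for dot products on plane curves.

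The second step is to solve \eqref{eq:special}, keeping its parameters instead of passing to rational ones. In these parameters the motion obeys a linear differential equation, as is typical of functional equations of Levi-Civita type. Our starting point is the derivative of \eqref{eq:special}, which describes an infinitesimal motion of a complete bipartite framework. Such motions were studied by Bolker and Roth \cite{BR}, and rigidity was applied to distances on curves in \cite{Char,BER}. We do not need any theorem from rigidity theory.

\parag{Open problems.} Lemma \ref{le:dichotomy} and its proof hold in $\R^d$ for every fixed $d$, but our solution of \eqref{eq:special} uses $d=3$. What is the list of exceptions in higher dimensions? We also make no attempt to improve the exponent in \eqref{eq:many}; see Solymosi and Zahl \cite{SZ} for a method that does so.

\parag{Paper structure.} Section \ref{sec:prelim} collects the results that we cite. Section \ref{sec:special} proves Lemma \ref{le:dichotomy}, and Section \ref{sec:few} checks the constructions. Section \ref{sec:perp} solves \eqref{eq:special} for perpendicular planes. Section \ref{sec:rest} solves the remaining case and proves the three theorems.

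\section{Preliminaries from real algebraic geometry}\label{sec:prelim}

A \emph{variety} is the common zero set in $\R^d$ of finitely many polynomials. A \emph{semi-algebraic set} is defined by a Boolean combination of polynomial equations and inequalities. Either has \emph{constant complexity} if it can be defined with $O(1)$ polynomials of degree $O(1)$. Throughout, $d=O(1)$. We use the following standard facts (see \cite{BPR,BCR}).

\begin{theorem}\label{th:standard}
(a) (Milnor--Thom) A variety of constant complexity has $O(1)$ connected components.\\[1mm]
(b) (Tarski--Seidenberg) A projection of a semi-algebraic set of constant complexity is a semi-algebraic set of constant complexity.
\end{theorem}

A proper subvariety of a curve is finite, so part (a) has the following consequence.

\begin{corollary}\label{co:finite}
If a variety $U$ does not contain a curve $C$, then $C\cap U$ is finite. If $U$ also has constant complexity, then $|C\cap U|=O(1)$.
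\end{corollary}

Thus an infinite subset of a curve has the same affine span as the curve, and two distinct curves share $O(1)$ points. Also, a constant-degree polynomial map that is not constant on a curve takes each value $O(1)$ times there.

\begin{lemma}\label{le:image}
Let $f$ be a constant-degree polynomial map that is not constant on a curve $C$. Then the Zariski closure $X$ of $f(C)$ is a curve. At all but finitely many points of $C$, the map $f:C\to X$ is a local analytic diffeomorphism.
\end{lemma}
\begin{proof}
The closure of an infinite polynomial image of a curve is irreducible and one-dimensional. The complexification of $C$ has degree $O(1)$ (see \cite{RV}), hence so does the closure of its image. That closure is thus defined by $O(1)$ polynomials of degree $O(1)$, and its set of real points is $X$. Finally, discard the singular points of $C$, the preimages of the singular points of $X$, and the points where the derivative of $f$ along $C$ vanishes. These sets are finite, and the inverse function theorem applies elsewhere.
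\end{proof}

Our only combinatorial tool is a form of the Szemer\'edi--Trotter theorem.

\begin{theorem}[{Fox, Pach, Sheffer, Suk, and Zahl \cite[Theorem 1.1]{FPSSZ}}]\label{th:incidence}
Let $S_1,S_2\subset\R^2$ be finite, and let $E\subset\R^2\times\R^2$ be semi-algebraic of constant complexity. If the bipartite graph with edge set $E\cap(S_1\times S_2)$ contains no $K_{k,k}$, where $k=O(1)$, then it has $O(|S_1|^{2/3}|S_2|^{2/3}+|S_1|+|S_2|)$ edges.
\end{theorem}

\section{Many distances or a special form}\label{sec:special}

We first prove a statement about dot products, and then deduce Lemma \ref{le:dichotomy}.

\begin{lemma}\label{le:dot}
Let $X,Y\subset\R^N$ be curves that each linearly span $\R^N$, where $N=O(1)$. Consider the group
\[ G=\{T\in \mathrm{GL}_N(\R)\ :\ TX=X,\ T^\top Y=Y\}. \]
At least one of the following holds.\\[1mm]
(a) There is a matrix $M\neq0$ such that $e^{sM}\in G$ for all $s\in\R$.\\[1mm]
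(b) For all $\cA\subset X$ and $\cB\subset Y$ of sizes $m$ and $n$, the dot product takes $\Omega(\min\{m^{2/3}n^{2/3},m^2,n^2\})$ values on $\cA\times\cB$.
\end{lemma}
\begin{proof}
By Corollary \ref{co:finite}, there is a constant $r\ge2$ such that the following holds for $X$ and for $Y$. An affine hyperplane that contains $r$ points of the curve contains the whole curve. An invertible matrix that maps $r$ points of the curve into the curve maps the curve onto itself. In particular, any $r$ distinct points of $X$, or of $Y$, span $\R^N$.

Membership in $G$ can therefore be tested on $r$ fixed points of each curve. After adding the coordinate $1/\det T$, this makes $G$ a variety of constant complexity, so it has $O(1)$ connected components. As a closed group of matrices, $G$ is a Lie group. If its dimension is positive, then (a) holds. Otherwise $|G|=O(1)$, and we prove (b).

\parag{Pruning the sets.} We may assume that $m$ and $n$ are large, and we may discard a constant fraction of each set. Every $y\in Y$ for which $x\mapsto x\cdot y$ is constant on $X$ is orthogonal to the difference of two fixed points of $X$. There are thus fewer than $r$ such points, and we remove them from $\cB$. We prune $\cA$ symmetrically. Now:
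\begin{quote}
$(*)$ In a solution of $x\cdot y=x'\cdot y'$ with $x,x'\in\cA$ and $y,y'\in\cB$, any three of the points leave fewer than $r$ options for the fourth.
\end{quote}

Choose a coordinate that is not constant on $X$. It takes each value $O(1)$ times on $X$. Ordering each of its fibers lexicographically splits $X$ into $O(1)$ pieces, on each of which this coordinate is injective. By Theorem \ref{th:standard}(b), the pieces are semi-algebraic of constant complexity. We keep only the points of $\cA$ in its most popular piece, and do the same for $\cB$. We still write $m$ and $n$ for the sizes of the sets.

\parag{The graph.} Join $(x,x')\in\cA^2$ to $(y,y')\in\cB^2$ when $x\cdot y=x'\cdot y'$, and let $Q$ be the number of edges. The chosen coordinates identify both sides with subsets of $\R^2$. By Theorem \ref{th:standard}(b), adjacency is then semi-algebraic of constant complexity. Delete the $O(m)$ vertices of $\cA^2$ that have the form $(x,Tx)$ with $T\in G$. By $(*)$, this deletes $O(mn)$ edges.

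We claim that the remaining graph contains no $K_{k,k}$ with $k=r^2$. Suppose that the vertices $(x_i,x_i')$ and $(y_j,y_j')$ form one, so that
\[ x_i\cdot y_j=x_i'\cdot y_j' \qquad\text{for all } 1\le i,j\le k. \]
By $(*)$, no point occurs $r$ times in any one of the lists $(x_i)$, $(x_i')$, $(y_j)$, $(y_j')$. So each list contains $r$ distinct points and spans $\R^N$. Taking dot products with the $y_j$ and the $y_j'$ shows that $\sum c_ix_i=0$ if and only if $\sum c_ix_i'=0$. Hence there is an invertible $T$ with $Tx_i=x_i'$ for all $i$. Then $x_i\cdot y_j=x_i\cdot T^\top y_j'$ for all $i$, so $T^\top y_j'=y_j$. The choice of $r$ gives $T\in G$. Thus $(x_1,x_1')$ was deleted, which is a contradiction.

Theorem \ref{th:incidence} now gives $Q=O(m^{4/3}n^{4/3}+m^2+n^2)$. If the dot product takes $\Delta$ values on $\cA\times\cB$, then $Q\ge m^2n^2/\Delta$ by the Cauchy--Schwarz inequality. Comparing the two bounds yields (b).
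\end{proof}

\begin{proof}[Proof of Lemma \ref{le:dichotomy}]
Since $|p-q|^2=(|p|^2,-2p,1)\cdot(1,q,|q|^2)$, there are polynomial maps $f,g:\R^3\to\R^N$ of degree at most two, with $N\le5$, such that
\[ |p-q|^2=f(p)\cdot g(q)\qquad\text{for all } p\in C_1,\ q\in C_2. \]
Take $N$ minimal. Then $f(C_1)$ spans $\R^N$, since otherwise we could project both maps orthogonally onto its span. Likewise, $g(C_2)$ spans $\R^N$. For $p_1,p_2\in C_1$ and $q_1,q_2\in C_2$, we have
\[ (f(p_1)-f(p_2))\cdot(g(q_1)-g(q_2))=-2(p_1-p_2)\cdot(q_1-q_2). \]
As $V_1$ and $V_2$ are not orthogonal, neither map is constant on its curve. By Lemma \ref{le:image}, the Zariski closures $X$ of $f(C_1)$ and $Y$ of $g(C_2)$ are curves. We apply Lemma \ref{le:dot} to them.

In case (b), the configuration spans many distances, because $f$ and $g$ have fibers of size $O(1)$ on the curves. In case (a), choose $p_0\in C_1$ at which $f:C_1\to X$ is a local diffeomorphism and $Mf(p_0)\ne0$. Each condition excludes only finitely many points, the second because $f(C_1)$ spans $\R^N$. Choose $q_0\in C_2$ in the same way for $g$ and $M^\top$. For small $s$ and $t$, the equations
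\[ f(p(s))=e^{sM}f(p_0),\qquad g(q(t))=e^{tM^\top}g(q_0) \]
define analytic maps into $C_1$ and $C_2$ with nonzero derivatives. They satisfy
\[ |p(s)-q(t)|^2=\left(e^{(s+t)M}f(p_0)\right)\cdot g(q_0), \]
which is \eqref{eq:special}.
\end{proof}

\section{Configurations with few distances}\label{sec:few}

The constructions in this section are taken from \cite{ALPSV,MS}. We include the verification for completeness.

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $x$ and $\xi$ be the first coordinates of $p\in C_1$ and $q\in C_2$. In (i) and (ii), take $C_1$ to be the $x$-axis, and in (i) place $C_2$ in the plane $x=0$. Direct substitution gives the following values of $|p-q|^2$, where $c$ and $c'$ are constants and $\theta_p,\theta_q$ are angles around the common axis.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Case (i) & $|p|^2+|q|^2$\\
Case (ii) & $(x-\xi)^2+c$\\
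Aligned circles & $c-c'\cos(\theta_p-\theta_q)$\\
Equations \eqref{eq:par} & $(x-\xi)^2+\kappa(x-\xi)+a+b$\\
Equations \eqref{eq:match} & $(1-\mu)\big(x-\frac{\xi}{1-\mu}\big)^2+a+b$\\
Equations \eqref{eq:log} & $A\ln|x(\xi-B)|-2x(\xi-B)+a+b-B^2$
\end{tabular}
\end{center}
On suitable arcs, each entry is a function of $\phi_1(p)+\phi_2(q)$ for continuous $\phi_1$ and $\phi_2$. In the last row, take arcs on which $x$ and $\xi-B$ do not vanish, and set $\phi_1=\ln|x|$ and $\phi_2=\ln|\xi-B|$.

If some $\phi_i$ is constant on its arc, then any points on the two arcs span at most $\max\{m,n\}$ distances. Otherwise, both ranges contain intervals. We then choose the points so that $\phi_1(\pts_1)$ and $\phi_2(\pts_2)$ are arithmetic progressions with the same small difference. This gives at most $m+n-1$ distances.
\end{proof}

\section{Curves on perpendicular planes}\label{sec:perp}

The following lemma does not require the arcs to be algebraic.

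\begin{lemma}\label{le:perp}
Let $p(s)=(x(s),y(s),0)$ and $q(t)=(\xi(t),0,z(t))$ be smooth maps on open intervals, with $x'$ and $\xi'$ nowhere zero. Assume that $|p(s)-q(t)|^2=h(s+t)$ for a smooth $h$. After a translation along the $x$-axis, the two arcs satisfy \eqref{eq:par}, \eqref{eq:match}, or \eqref{eq:log}, for some real parameters with $\mu\ne0,1$.
\end{lemma}
\begin{proof}
Set $P=|p|^2$ and $Q=|q|^2$, so that
\begin{equation}\label{eq:PQ}
h(s+t)=P(s)+Q(t)-2x(s)\xi(t).
\end{equation}
The mixed derivative is $h''(s+t)=-2x'(s)\xi'(t)$. Its derivatives in $s$ and in $t$ agree, so $x''/x'$ and $\xi''/\xi'$ equal the same constant $\lambda$. Thus
\[ x'=\lambda x+\alpha,\qquad \xi'=\lambda\xi+\beta \]
for constants $\alpha$ and $\beta$. The two first derivatives of \eqref{eq:PQ} also agree: $P'-2x'\xi=Q'-2x\xi'$. Substituting for $x'$ and $\xi'$ separates the variables, so for some constant $\gamma$,
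\begin{equation}\label{eq:sep}
P'+2\beta x=\gamma=Q'+2\alpha\xi.
\end{equation}

\parag{The case $\lambda\neq0$.} We may place the origin on the $x$-axis so that $\alpha=0$. Write $\beta=-\lambda B$. Then $x'=\lambda x$ and $\xi'=\lambda(\xi-B)$, so up to additive constants $\lambda s=\ln|x|$ and $\lambda t=\ln|\xi-B|$. Equation \eqref{eq:sep} says that $P'=2Bx'+\gamma$ and $Q'=\gamma$. Integrating gives \eqref{eq:log} with $A=\gamma/\lambda$.

\parag{The case $\lambda=0$.} Now $x'=\alpha$ and $\xi'=\beta$ are nonzero constants. Integrating \eqref{eq:sep} gives
\[ \frac{\alpha+\beta}{\alpha}\,x^2+y^2=\frac{\gamma}{\alpha}\,x+a,\qquad
   \frac{\alpha+\beta}{\beta}\,\xi^2+z^2=\frac{\gamma}{\beta}\,\xi+b. \]
If $\alpha+\beta=0$, this is \eqref{eq:par}. Otherwise, moving the origin to the point $\gamma/(2\alpha+2\beta)$ of the $x$-axis removes both linear terms. We obtain \eqref{eq:match} with $\mu=1+\beta/\alpha$.
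\end{proof}

\begin{corollary}\label{co:perp}
Let $C_1$ and $C_2$ be curves in perpendicular planes, neither of them a line. If $(C_1,C_2)$ has a special form, then the curves are perpendicular circles, CPO parabolas, or matching curves.
\end{corollary}
\begin{proof}
Take the planes to be $z=0$ and $y=0$. The first coordinates of $p$ and $q$ are not constant, since neither curve is a line. Hence Lemma \ref{le:perp} applies on subintervals.

In \eqref{eq:log} we must have $A=0$. Indeed, the functions $x$ and $(x-B)^2+y^2$ satisfy a nontrivial polynomial relation on $C_1$, while $\ln|x|$ is not algebraic on any interval. So all the equations are polynomial, and by Corollary \ref{co:finite} they hold on the whole curves. In \eqref{eq:par}, we have $\kappa\ne0$ because the curves are not lines. In \eqref{eq:match}, exchanging the curves replaces $\mu$ with $\mu/(\mu-1)$, and one of these two numbers is positive. So we may assume that $\mu>0$. Then $a>0$ and $b\ne0$, because the curves are infinite and are not lines.

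In each case the curves lie in non-degenerate conics of the required type. By irreducibility, they equal these conics.
\end{proof}

\parag{Smooth arcs.} Lemma \ref{le:perp} also recovers \cite[Theorem 6.1]{ALPSV}, which classifies smooth arcs in these two planes with $|p(s)-q(t)|^2=\phi_3(\phi_1(s)+\phi_2(t))$ for smooth $\phi_i$. If $x$ or $\xi$ is constant, then one arc is a segment orthogonal to the other plane. Otherwise, pass to subarcs on which $x'\xi'\ne0$. The identity $-2x'\xi'=\phi_3''\phi_1'\phi_2'$ shows that $\phi_1$ and $\phi_2$ can serve as parameters, so the lemma applies.

This gives matching log-circles, CPO parabolas, matching curves, and two degenerate cases. The case $\kappa=0$ gives parallel lines. The case $0<\mu<1$, $b=0$ gives a line and an ellipse, and the table in Section \ref{sec:few} shows that the ellipse has constant distance $\sqrt a$ from the line. We claim the lower bound \eqref{eq:many} only for algebraic curves, as do Theorems \ref{th:conics} and \ref{th:perp}.

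\section{Conics and general curves}\label{sec:rest}

One lemma now replaces all of the computer calculations.

\begin{lemma}\label{le:rest}
Assume that $(C_1,C_2)$ has a special form and that no nonzero vector of $V_1$ is orthogonal to $V_2$. Then either $C_1$ is a line and all points of $C_2$ have the same distance from it, or $C_1$ and $C_2$ are aligned circles.
\end{lemma}
\begin{proof}
Place the origin at $q(0)$. The derivatives of \eqref{eq:special} in $s$ and in $t$ are equal, so
\[ (p(s)-q(t))\cdot(p'(s)+q'(t))=0. \]
Setting $t=0$ gives
\begin{equation}\label{eq:norm}
p(s)\cdot p'(s)=-p(s)\cdot q'(0).
\end{equation}
Combining the last two equations, we get
\[ p'(s)\cdot q(t)=p(s)\cdot(q'(t)-q'(0))-q(t)\cdot q'(t). \]
For fixed $t$, the right side is an affine function of $p(s)$. The vectors $q(t)$ span $V_2$. So, by assumption, a vector of $V_1$ is a linear function of its dot products with finitely many of them. Since $p'(s)\in V_1$, we conclude that
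\[ p'=Lp+w \]
for a linear map $L:\R^3\to V_1$ and a vector $w\in V_1$.

This differential equation extends $p$ analytically to all of $\R$. By analyticity, $p(s)\in C_1$ and equations \eqref{eq:special} and \eqref{eq:norm} remain valid for all $s\in\R$. By \eqref{eq:norm}, the derivative of $|p|$ has absolute value at most $|q'(0)|$ wherever $p\neq 0$. Hence $p$ grows at most linearly as $s\to\pm\infty$, and so does $p'=Lp+w$.

From now on, view $L$ as an operator on $V_1$. We have $e^{sL}p'(\sigma)=p'(s+\sigma)$, and the vectors $p'(\sigma)$ span $V_1$. Thus $e^{sL}$ grows at most linearly in both directions, so every eigenvalue of $L$ has real part zero.

\parag{The case where all eigenvalues are zero.} Here $p$ is a polynomial, and by its growth it has degree one. So $C_1=p(\R)$ is a line. By \eqref{eq:special}, the squared distance from $q(t)$ to this line is $\min h$, regardless of $t$. By Corollary \ref{co:finite}, the same holds for every point of $C_2$.

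\parag{The case of a nonzero eigenvalue.} Here $2\le\dim V_1\le3$. The eigenvalues are $\pm i\omega$ with $\omega>0$, and possibly $0$, and they are all simple. Therefore
\[ p(s)=c_0+sc_1+u\cos\omega s+v\sin\omega s \]
for some vectors $c_0,c_1,u,v$. If $c_1\ne0$, then the points $p(2\pi j/\omega)$ with integer $j$ are distinct and collinear. This would make $C_1$ a line, so $c_1=0$. The terms of frequency $2\omega$ in $|p|^2$ are
\[ \tfrac12(|u|^2-|v|^2)\cos2\omega s+(u\cdot v)\sin2\omega s. \]
By \eqref{eq:norm}, the derivative of $|p|^2$ has no such terms. So $|u|=|v|$ and $u\cdot v=0$, and $C_1=p(\R)$ is a circle of radius $R=|u|>0$.

Let $r$ be the distance from $q(t)$ to the axis of $C_1$, and let $z$ be its signed height above the plane of $C_1$. By \eqref{eq:special},
\[ (r-R)^2+z^2=\min h,\qquad (r+R)^2+z^2=\max h. \]
Thus $r$ and $z^2$ do not depend on $t$, and by continuity neither does $z$. So $q$ moves along a circle aligned with $C_1$, and $C_2$ is that circle.
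\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Assume that $(C_1,C_2)$ does not span many distances, and order the curves so that $\dim V_1\le\dim V_2$. If $V_1$ and $V_2$ are orthogonal, then $\dim V_1=1$ and we are in case (i). Otherwise, the configuration has a special form by Lemma \ref{le:dichotomy}.

If $V_1\cap V_2^\perp=\{0\}$, then Lemma \ref{le:rest} puts us in case (ii) or (iii). If not, then $V_1\cap V_2^\perp$ is a nonzero proper subspace of $V_1$, which forces $2\le\dim V_1\le\dim V_2\le2$. So the curves are planar and are not lines, and $V_1$ contains a normal to $V_2$. That is, the two planes are perpendicular, and Corollary \ref{co:perp} puts us in case (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:conics} and \ref{th:perp}]
Every exception in these theorems appears in Theorem \ref{th:main}(a). Conversely, a non-degenerate conic is not a line, so only case (iii) can occur in Theorem \ref{th:conics}. For Theorem \ref{th:perp}, note that aligned circles do not lie in perpendicular planes. In case (ii), a planar curve at a constant distance from a line is that line or lies in a plane section of a cylinder around it. It is therefore a parallel line or an ellipse (possibly a circle).
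\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPSV} T.~Aldape, J.~Liu, G.~Pylypovych, A.~Sheffer, and M.-Q.~Vo, Distinct distances in $\R^3$ between quadratic and orthogonal curves, \emph{European J. Combin.} (2024). Theorem numbers refer to arXiv:2303.10229.

\bibitem{BER} H.~Baer-Erenfeld and O.~E.~Raz, Distinct distances for points lying on curves in $\R^d$---the bipartite case, arXiv:2304.06812.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd edition, Springer, 2006.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BR} E.~D.~Bolker and B.~Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{Char} M.~Charalambides, Distinct distances on curves via rigidity, \emph{Discrete Comput. Geom.} 51 (2014), 666--701.

\bibitem{Erdos} P.~Erd\H os, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} 53 (1946), 248--250.

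\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl, A semi-algebraic version of Zarankiewicz's problem, \emph{J. Eur. Math. Soc.} 19 (2017), 1785--1810.

\bibitem{GK} L.~Guth and N.~H.~Katz, On the Erd\H os distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015), 155--190.

\bibitem{MS} S.~Mathialagan and A.~Sheffer, Distinct distances on non-ruled surfaces and between circles, \emph{Discrete Comput. Geom.} 69 (2023).

\bibitem{PdZ} J.~Pach and F.~de Zeeuw, Distinct distances on algebraic curves in the plane, \emph{Combin. Probab. Comput.} 26 (2017), 99--117.

\bibitem{RSdZ} O.~E.~Raz, M.~Sharir, and F.~de Zeeuw, Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited, \emph{Duke Math. J.} 165 (2016), 3517--3566.

\bibitem{RV} M.-F.~Roy and N.~Vorobjov, The complexification and degree of a semi-algebraic set, \emph{Math. Z.} 239 (2002), 131--142.

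\bibitem{SSS} M.~Sharir, A.~Sheffer, and J.~Solymosi, Distinct distances on two lines, \emph{J. Combin. Theory Ser. A} 120 (2013), 1732--1736.

\bibitem{SZ} J.~Solymosi and J.~Zahl, Improved Elekes--Szab\'o type estimates using proximity, \emph{J. Combin. Theory Ser. A} 201 (2024), 105813.

\bibitem{VdZ} C.~Valculescu and F.~de Zeeuw, Distinct values of bilinear forms on algebraic curves, arXiv:1403.3867.

\end{thebibliography}

\end{document}
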